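\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}[1]{\textsc{#1}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.} }
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\spn}{span}

\title{Steiner Trees with Matroidal Degree Constraints:\\ Violation One in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{matroidal degree-bounded Steiner tree} problem, every vertex carries a matroid on its incident edges, and we must connect a set of terminals by a tree whose edges at each vertex are independent. We give a deterministic polynomial-time algorithm that, on every feasible instance, finds a tree that exceeds each constraint by at most one edge. This is optimal unless $\mathrm{P}=\mathrm{NP}$. The best published bound was eight edges, for spanning trees only (with an additional guarantee on cost). Our second result uses the first to approximate the \emph{minimum weighted-degree Steiner tree} within a factor of $3$, and within an additive error of twice the largest weight. The best published ratios were $7+\varepsilon$ for Steiner trees and $4+\varepsilon$ for spanning trees.
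\end{abstract}

\section{Introduction \& Related Work}

We study two problems in which a tree must connect given terminals without overloading any vertex. An ordinary degree bound treats all links at a vertex alike. In a real network the links may use different interfaces, each with its own capacity, or they may consume different amounts of energy. Limits of the first kind are modeled by placing a matroid on the edges at each vertex, and limits of the second kind by weighting these edges.

For ordinary degree bounds, feasibility is NP-hard to decide, since the problem contains Hamiltonian path. F\"urer and Raghavachari~\cite{FR94} showed that one extra edge per vertex suffices for a polynomial-time algorithm, even for Steiner trees. We prove that the same holds for arbitrary matroids, and we use this to improve the known approximations for weighted degrees.

\mypar{Model}
The input is an undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, and a set $R\subseteq V$ of at least two \emph{terminals}. Parallel edges are allowed, and we assume $G$ is connected. A \emph{Steiner tree} is a tree in $G$ that contains $R$. We write $\delta(v)$ for the set of edges at $v$.

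In the \emph{matroidal} problem, each vertex $v$ has a matroid $M_v$ on $\delta(v)$, accessed through its rank function $\rho_v$. The \emph{violation} of a tree at $v$ is the least number of its edges at $v$ that must be removed to leave an independent set of $M_v$. A tree is \emph{feasible} if its violation is zero everywhere. Uniform matroids give ordinary degree bounds. Partition matroids give, for example, the requirement that the tree be properly edge-colored.

In the \emph{weighted-degree} problem, each edge $e$ has a nonnegative integer weight $w_v(e)$ at each endpoint $v$, and its two weights may differ. The \emph{load} of $v$ is the total $w_v$-weight of the tree edges at $v$. The goal is a Steiner tree that minimizes the maximum load, and we call this minimum $\OPT$. Different budgets at different vertices can be expressed by scaling the weights.

\mypar{Background}
The algorithm of~\cite{FR94} is a local search whose lower-bound certificate is closely related to a toughness theorem of Win~\cite{Win89}. Its running time for spanning trees has recently been improved~\cite{BFW26,BFSW26}. For spanning trees with edge costs, Goemans~\cite{Goe06} obtained optimal cost with violation two, and Singh and Lau~\cite{SL15} reduced the violation to one. Lau and Singh~\cite{LS13} gave additive guarantees for more general connectivity requirements. All of these results concern ordinary degree bounds.

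Matroidal constraints were introduced by Zenklusen~\cite{Zen12}, whose algorithm finds a spanning tree of at most the optimal cost with violation at most $8$. Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ20} gave an incomparable multiplicative guarantee, in which the edges at each vertex split into two independent sets. Both algorithms round a point of the spanning tree polytope. We know of no smaller additive bound in the literature, even when costs are ignored, and of no additive bound for Steiner trees.

The weighted-degree problem contains both the minimum degree spanning tree problem and makespan minimization on unrelated machines~\cite{LST90}. Ghodsi et al.~\cite{GMM07} gave a $4.5$-approximation for spanning trees in metric graphs, and proved that ratio $2-\varepsilon$ is NP-hard. Fukunaga and Nagamochi~\cite{FN10} used iterative rounding to obtain ratio $4+\varepsilon$ for spanning trees in general graphs. They also obtained ratio $7+\varepsilon$ for survivable network design, which includes Steiner trees.

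\mypar{Result \#1: Violation One}
Our first algorithm finds a Steiner tree with violation at most one at every vertex whenever a feasible tree exists. Violation zero is NP-hard to achieve, so this determines the best violation attainable in polynomial time. The algorithm is combinatorial, and it succeeds under the weaker assumption that a natural linear relaxation is feasible.

We grow a forest and join two of its trees in each phase. A phase builds larger and larger \emph{blocks}, each of which can be rewired internally to accept one more edge. This scheme, and the count of forest edges that ends the analysis, adapt the argument of~\cite{FR94}.

Two things have to change. First, in~\cite{FR94} a vertex is either full or not, and removing any one of its edges makes room for any other. With a matroid, a vertex may accept some edges and refuse others, and it may be involved in several of the exchanges needed to add a single edge. We therefore decide whether an edge is refused using only the forest edges that run \emph{between} blocks. An exchange lemma shows that this decision remains valid however the blocks have been rewired. Second, a vertex that refuses edges can now lie inside a block, including a block with no terminal, which a feasible tree need not visit. We account for such blocks using the vertex variables of a directed relaxation.

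\mypar{Result \#2: Weighted Degrees}
Our second algorithm finds a Steiner tree of maximum load at most $\OPT+2\min\{\OPT,w_{\max}\}$, where $w_{\max}$ is the largest weight. It converts the load constraint at each vertex into a matroid, by sorting edges as in the scheduling algorithm of Shmoys and Tardos~\cite{ST93}, and then calls the first algorithm. For spanning trees, ratio $3$ can probably also be extracted from iterative relaxation arguments such as those of~\cite{BKN09}, although we have not found it in print. The main gain is for Steiner trees.

Neither algorithm controls the total cost of the tree, whereas the algorithms of~\cite{Zen12,LOSZ20} and the bicriteria algorithms of~\cite{FN10} do. For weighted degrees, we do not close the gap between the hardness threshold $2$ and the ratio $3$.

\section{Violation One}
\label{sec:one}

In this section we analyze an algorithm called \alg{MatroidSteiner}. Its guarantee is stated in terms of \emph{fractional solutions} (Definition~\ref{def:frac} below), of which feasible Steiner trees are a special case.

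\begin{theorem}\label{thm:main}
If the instance has a fractional solution, then \alg{MatroidSteiner} returns a Steiner tree with violation at most one at every vertex. The algorithm is deterministic, runs in polynomial time, and makes $O(n^2m)$ rank queries.
\end{theorem}

The proof has four parts. Section~\ref{sec:prelim} defines fractional solutions and proves the exchange lemma. Section~\ref{sec:alg} describes the algorithm and derives the theorem from two properties of its search subroutine. Section~\ref{sec:room} proves that a successful search really joins two trees. Section~\ref{sec:fail} proves that the search cannot fail when a fractional solution exists.

\subsection{Matroid Preliminaries}
\label{sec:prelim}

Fix a root $r\in R$, and replace each edge by two opposite arcs. For $S\subseteq V$, let $\delta^-(S)$ be the set of arcs that enter $S$. We use the directed cut relaxation with vertex variables (see~\cite{GM93}), together with the matroid constraints.

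\begin{definition}\label{def:frac}
Let $y$ assign nonnegative values to the arcs, and let $x_e$ be the sum of $y$ over the two arcs of edge $e$. Let $z\in[0,1]^V$ satisfy $z_v=1$ for all $v\in R$. The pair $(y,z)$ is a \emph{fractional solution} if
\begin{align}
y(\delta^-(S)) &\ge z_v &&\text{for all } S\subseteq V\setminus\{r\}\text{ and } v\in S, \label{eq:cut}\\
x(A) &\le z_v\,\rho_v(A) &&\text{for all } v\in V\text{ and } A\subseteq\delta(v). \label{eq:rank}
\end{align}
\end{definition}

A feasible Steiner tree yields a fractional solution: orient the tree away from $r$, and let $y$ and $z$ be the indicator vectors of its arcs and vertices. An edge that has rank zero at one of its endpoints has $x_e=0$ by~\eqref{eq:rank}. We delete all such edges at the start, so from now on \emph{every edge has rank one at both endpoints}.

For an edge set $A$, write $A_v=A\cap\delta(v)$. The violation of $A$ at $v$ is the nullity
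\[
\nu_v(A)=|A_v|-\rho_v(A_v).
\]
Adding an edge $e\in\delta(v)\setminus A$ increases $\nu_v$ by one if $e\in\spn_v(A_v)$, where $\spn_v$ denotes the span in $M_v$. Otherwise it leaves $\nu_v$ unchanged. In particular, $\nu_v$ is monotone.

\begin{definition}
An edge set $N$ \emph{saturates} $v$ if $\nu_v(N)=1$. It \emph{blocks} an edge $e\in\delta(v)$ \emph{at $v$} if it saturates $v$ and $e\in\spn_v(N_v)$.
\end{definition}

Note that a set which saturates $v$ blocks all of its own edges at $v$. The next lemma says that if discarding some edges of $N$ would unblock $e$, then $e$ can be exchanged for a single one of them. This is true inside every superset of $N$ with violation at most one.

\begin{lemma}\label{lem:exchange}
Let $N'\subseteq N\subseteq H$ be edge sets with $\nu_u(H)\le1$, and let $e\in\delta(u)\setminus H$. Suppose that $N$ blocks $e$ at $u$ and $N'$ does not. Then there is an edge $f\in N_u\setminus N'_u$ with $\nu_u(H-f+e)\le1$.
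\end{lemma}
\begin{proof}
Since $N$ saturates $u$, we have $\nu_u(N)=\nu_u(H)=1$.

First suppose that $N'_u$ is independent. The set $N_u$ contains a circuit of $M_u$, and this circuit has an edge $f\notin N'_u$. The circuit lies in $H_u$, so $\nu_u(H-f)=0$. Hence $\nu_u(H-f+e)\le1$.

Otherwise $N'$ saturates $u$, and so $e\notin\spn_u(N'_u)$. Because $e\in\spn_u(N_u)\setminus N_u$, there is a circuit $K$ with $e\in K\subseteq N_u+e$. This circuit is not contained in $N'_u+e$, so it has an edge $f\in N_u\setminus N'_u$. Then $f\in\spn_u(K-f)\subseteq\spn_u(H_u-f+e)$. Thus $H_u-f+e$ has the same size as $H_u$ and at least the same rank.
\end{proof}

\subsection{The \alg{MatroidSteiner} Algorithm}
\label{sec:alg}

Call a forest $F$ in $G$ \emph{admissible} if
\begin{itemize}
\item its vertex set $V(F)$ contains $R$,
\item every vertex of degree at most one in $F$ is a terminal, and
\item $\nu_v(F)\le1$ for every vertex $v$.
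\end{itemize}
Every tree of an admissible forest contains a terminal. \alg{MatroidSteiner} starts from the admissible forest with vertex set $R$ and no edges. While $F$ has more than one tree, it replaces $F$ by the output of the subroutine \alg{Join}$(F)$.

\alg{Join} does not change $F$ until its last step. It maintains a family of disjoint vertex sets, called \emph{blocks}, that together cover $V(F)$. For each block $C$, the set $C\cap V(F)$ is nonempty and induces a subtree of $F$, which we denote by $F[C]$. Vertices that lie in no block are \emph{free}.

Let $N$ be the set of edges of $F$ that join two different blocks. Contracting every $F[C]$ turns $F$ into the \emph{block forest}, whose nodes are the blocks and whose edge set is $N$. An edge \emph{leaves} a block $C$ \emph{at $u$} if $u$ is its only endpoint in $C$. An edge of $G$ is \emph{usable} if it leaves some block and $N$ blocks it at neither endpoint. A usable edge may itself belong to $N$.

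\begin{algorithm}[H]
\caption{\alg{Join}$(F)$}
\begin{algorithmic}[1]
\STATE Make $\{v\}$ a block for every $v\in V(F)$.
\WHILE{there is a usable edge $g=ab$, with $a$ in a block $A$}
  \IF{$b$ is free}
    \STATE \emph{Absorb:} add $b$ to $A$.
  \ELSIF{$A$ and the block $B$ containing $b$ lie in the same tree of the block forest}
    \STATE \emph{Merge:} replace the blocks on the $A$--$B$ path of the block forest by their union.
  \ELSE
    \STATE \emph{Augment:} replace $F[A]$ and $F[B]$ by $T(A,g)$ and $T(B,g)$, and add $g$.
    \STATE Repeatedly delete leaves that are not terminals, and \textbf{return} the resulting forest.
  \ENDIF
\ENDWHILE
\STATE \textbf{fail}
\end{algorithmic}
\end{algorithm}

The trees $T(A,g)$ and $T(B,g)$ are constructed in Section~\ref{sec:room}. Absorbing and merging both preserve the stated properties of blocks, and the set $N$ is updated after each merge. The following two lemmas are proved in the next two subsections.

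\begin{lemma}\label{lem:success}
If $F$ is admissible and \alg{Join}$(F)$ does not fail, then it returns an admissible forest with one tree fewer. The augmentation takes polynomial time and $O(n)$ rank queries.
\end{lemma}

\begin{lemma}\label{lem:failure}
If $F$ is admissible and has at least two trees, and \alg{Join}$(F)$ fails, then the instance has no fractional solution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, after $|R|-1$ calls to \alg{Join} we have an admissible forest with a single tree, as required. Each absorption or merge decreases the number of blocks plus the number of free vertices. A call therefore has at most $n$ iterations. In each iteration, $O(m)$ rank queries identify all usable edges.
\end{proof}

\subsection{Making Room for an Edge}
\label{sec:room}

We now show that a block can always be rewired to accept one edge that $N$ does not block.

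\begin{lemma}\label{lem:room}
The following holds throughout \alg{Join}$(F)$. Let $C$ be a block, and let $e\notin F$ be an edge that leaves $C$ at $u$ and is not blocked by $N$ at $u$. Then $G[C]$ contains a tree $T(C,e)$ such that
\begin{enumerate}
\item[(a)] $T(C,e)$ contains $u$ and all of $C\cap V(F)$, and
\item[(b)] $\nu_v\bigl(T(C,e)\cup N\cup\{e\}\bigr)\le1$ for every $v\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of iterations. Initially $C=\{u\}$ and $N_u=F_u$. The one-vertex tree works, because $e$ is not blocked at $u$.

An iteration removes an edge from $N$ only if both of its endpoints lie in the newly formed block. So the statement is unaffected for all other blocks, and we need only check it for the new block $C'$. Let $g=ab$ be the usable edge of the iteration. Let $N$ and $N'$ be the sets of edges between blocks before and after the iteration. Let $e\notin F$ leave $C'$ at $u$, and suppose that $N'$ does not block $e$ at $u$.

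\mypar{Absorption}
Here $C'=A+b$ and $N'=N$. If $u\in A$, take $T(C',e)=T(A,e)$. The set in (b) then has no edge at $b$, so (a) and (b) carry over.

If $u=b$, take $T(C',e)=T(A,g)+g$. The tree $T(A,g)$ exists because $g$ is usable, and $g\notin F$ since $b$ was free. Property (b) holds at the vertices of $A$ by induction, as $e$ has no endpoint in $A$. At $b$, the only edges are $g$ and $e$. Together they have rank at least one, so their violation is at most one.

\mypar{Merge}
Let $\Pi$ be the edge set of the $A$--$B$ path in the block forest, so that $N'=N\setminus\Pi$. Let $C$ be the old block that contains $u$.

Suppose first that $N$ does not block $e$ at $u$. Let $T(C',e)$ consist of $T(C,e)$, the edges of $\Pi$, and the trees $F[D]$ for the other blocks $D$ on the path. The endpoints of the edges of $\Pi$ lie in $V(F)$, so this is a tree, and it satisfies (a). At the vertices of $C$, the set $T(C',e)\cup N'\cup\{e\}$ coincides with $T(C,e)\cup N\cup\{e\}$. At the remaining vertices of $C'$ it coincides with $F$. This proves (b).

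Now suppose that $N$ blocks $e$ at $u$. Then $N$ saturates $u$, and $N_u\ne N'_u$. So $\Pi$ has an edge at $u$, and $N$ blocks that edge. It follows that $g\notin F$, since otherwise $\Pi=\{g\}$ and $g$ would not be usable. Hence $T(A,g)$ and $T(B,g)$ exist.

Let $Q$ be the graph formed by $T(A,g)$, $T(B,g)$, the trees $F[D]$ for the inner blocks $D$ of the path, and the edges of $\Pi+g$. This graph consists of disjoint trees joined in a ring. It is therefore connected and has exactly one cycle, which contains $\Pi$.

Put $H=Q\cup N'$, and note that $N\subseteq H$ and $e\notin H$. At the vertices of $A$, the set $H$ coincides with $T(A,g)\cup N\cup\{g\}$, and the analogous statement holds for $B$. At the other vertices of $C'$ it coincides with $F$. Thus $\nu_v(H)\le1$ for all $v\in C'$.

By Lemma~\ref{lem:exchange}, there is an edge $f\in\Pi$ at $u$ with $\nu_u(H-f+e)\le1$. Take $T(C',e)=Q-f$. This is a tree that contains $C'\cap V(F)$. It also contains $u$, which is an endpoint of $f$. Property (b) holds at $u$ by the choice of $f$. It holds at the other vertices of $C'$ because $e$ is not incident with them.
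\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:success}]
In the augmentation step, $g$ joins two different trees of $F$. So $g\notin F$, and Lemma~\ref{lem:room} applies to both $A$ and $B$. Each of the two subtrees $F[A]$ and $F[B]$ is replaced by a tree that contains its vertices and stays within its block. This preserves acyclicity and the number of trees. Adding $g$ then reduces the number of trees by one.

By (b), the violation is at most one on $A\cup B$, and it is unchanged elsewhere. Every tree contains a terminal, so deleting non-terminal leaves yields an admissible forest with the same number of trees.

To compute $T(A,g)$ and $T(B,g)$, we store the history of the blocks and follow the proof of Lemma~\ref{lem:room} recursively. A call for a block makes at most two recursive calls, and these are for disjoint earlier blocks. So each of the at most $2n$ blocks in the history is visited at most once. A visit needs $O(1)$ rank queries, since $\Pi$ has at most two edges at $u$ and we can try both as $f$.
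\end{proof}

\subsection{When the Search Fails}
\label{sec:fail}

Consider the blocks and the set $N$ at the moment when \alg{Join}$(F)$ fails. Let $W$ be the set of vertices that $N$ saturates. Every $v\in W$ lies in a block and satisfies
\begin{equation}\label{eq:sat}
\rho_v(N_v)=|N_v|-1\ge1,
\end{equation}
where the inequality holds because every edge has rank one. No edge is usable, so every edge that leaves a block is blocked at some vertex of $W$. In particular, every edge of $N$ has an endpoint in $W$.

We divide the blocks into three kinds. Let $p$ be the number of blocks that contain a terminal. Among the remaining blocks, let $s$ be the number that meet $W$, and let $q$ be the number that do not. We bound the total rank $\sum_{v\in W}\rho_v(N_v)$ from both sides.

\begin{lemma}\label{lem:upper}
If $F$ has at least two trees, then $\sum_{v\in W}\rho_v(N_v)\le p+s-2$.
\end{lemma}
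\begin{proof}
The block forest has $p+s+q$ nodes and at least two trees, so $|N|\le p+s+q-2$. Let $t$ be the number of edges of $N$ with both endpoints in $W$. Then $\sum_{v\in W}|N_v|=|N|+t$.

We claim that $t+q\le|W|$. Let $C$ be a block that contains neither a terminal nor a vertex of $W$. Every vertex of the tree $F[C]$ has degree at least two in $F$, so at least two edges of $N$ leave $C$. Their outer endpoints lie in $W$. Join two of these edges through $F[C]$, obtaining a path of $F$ with both ends in $W$.

These $q$ paths, together with the $t$ edges of $N$ inside $W$, are pairwise edge-disjoint. Regard each of them as a single edge between its two ends. The resulting multigraph on $W$ is a forest, because a cycle in it would give a closed trail in $F$. This proves the claim.

Using~\eqref{eq:sat}, we conclude that
\[
\sum_{v\in W}\rho_v(N_v)=|N|+t-|W|\le|N|-q\le p+s-2. \qedhere
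\]
\end{proof}

\begin{lemma}\label{lem:lower}
If there is a fractional solution, then $\sum_{v\in W}\rho_v(N_v)\ge p+s-1$.
\end{lemma}
\begin{proof}
Let $(y,z)$ be a fractional solution, and let $L$ be the set of edges that leave a block. Form a set $U\subseteq W$ by choosing one vertex of $W$ from each of the $s$ blocks that meet $W$ and contain no terminal.

Apply~\eqref{eq:cut} to these $s$ blocks, and to the $p-1$ blocks that contain a terminal but not $r$. An arc enters at most one block, so
\[
x(L)\ge p-1+\sum_{v\in U}z_v .
\]
On the other hand, every edge of $L$ lies in $\spn_v(N_v)$ for some $v\in W$. By~\eqref{eq:rank},
\[
x(L)\le\sum_{v\in W}z_v\,\rho_v(N_v)
=\sum_{v\in W}\rho_v(N_v)-\sum_{v\in W}(1-z_v)\rho_v(N_v)
\le\sum_{v\in W}\rho_v(N_v)-\sum_{v\in U}(1-z_v).
\]
The last step uses $z_v\le1$ and $\rho_v(N_v)\ge1$. When we compare the two bounds on $x(L)$, the terms $z_v$ cancel. Since $|U|=s$, the lemma follows.
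\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together prove Lemma~\ref{lem:failure}, and this completes the proof of Theorem~\ref{thm:main}.

\section{Weighted Degrees}
\label{sec:weighted}

We now use \alg{MatroidSteiner} to round a linear relaxation of the weighted-degree problem.

\mypar{Overview}
A bound on the load does not define a matroid. Once we fix a solution of the relaxation, however, we can ask the tree to imitate it: for each weight threshold, the tree should not use many more edges above that threshold than the solution does. These requirements are nested, so they do define a matroid. We lose one edge per threshold by rounding the requirements up to integers, and one more by applying Theorem~\ref{thm:main}.

\subsection{From Loads to Matroids}

For an integer $\tau\ge0$, let $G_\tau$ be obtained from $G$ by deleting every edge whose weight at some endpoint exceeds $\tau$. Let $\mathrm{LP}(\tau)$ be the following system on $G_\tau$. Its variables $y$, $x$ and $z$ are as in Definition~\ref{def:frac}. Its constraints are~\eqref{eq:cut} and, for every vertex $v$,
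\begin{equation}\label{eq:load}
\sum_{e\in\delta(v)}w_v(e)\,x_e\le\tau z_v,
\qquad\qquad x_e\le z_v\quad\text{for all }e\in\delta(v).
\end{equation}
An optimal tree, oriented away from $r$, shows that $\mathrm{LP}(\OPT)$ is feasible. Feasibility is monotone in $\tau$, and the constraints~\eqref{eq:cut} can be separated by minimum cut computations. By binary search, we can therefore find in polynomial time an integer $\tau\le\OPT$ and a solution $(y,z)$ of $\mathrm{LP}(\tau)$.

A vertex with $z_v=0$ has $x_e=0$ on all of its edges. We delete these vertices, which preserves all constraints, and work in what remains of $G_\tau$.

For each vertex $v$, order $\delta(v)$ by nonincreasing $w_v$-weight. A \emph{prefix} is an initial segment of this order, possibly empty. Give each prefix $P$ the capacity
\[
c_v(P)=\bigl\lceil x(P)/z_v\bigr\rceil .
\]
Declare $I\subseteq\delta(v)$ to be independent in $M_v$ if $|I\cap P|\le c_v(P)$ for every prefix $P$.

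\begin{lemma}\label{lem:nested}
Each $M_v$ is a matroid whose rank function can be evaluated in polynomial time, and $(y,z)$ is a fractional solution for these matroids.
\end{lemma}
\begin{proof}
Let $A\subseteq\delta(v)$, and let $I$ be a maximal independent subset of $A$. Call a prefix $P$ \emph{tight} if $|I\cap P|=c_v(P)$. The empty prefix is tight, and we let $P$ be the longest tight prefix.

By maximality, every edge of $A\setminus I$ lies in a tight prefix, and hence in $P$. So $|I|=c_v(P)+|A\setminus P|$. No independent subset of $A$ can be larger than this. Thus all maximal independent subsets of $A$ have the same size, $M_v$ is a matroid, and $\rho_v(A)$ can be computed greedily. Moreover, by~\eqref{eq:load},
\[
x(A)\le x(P)+x(A\setminus P)\le z_v\,c_v(P)+z_v\,|A\setminus P|=z_v\,\rho_v(A).
\]
This is~\eqref{eq:rank}, and~\eqref{eq:cut} is part of $\mathrm{LP}(\tau)$.
\end{proof}

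\subsection{Bounding the Load}

\begin{theorem}\label{thm:weighted}
There is a deterministic polynomial-time algorithm that finds a Steiner tree of maximum load at most $\OPT+2\min\{\OPT,w_{\max}\}$. In particular, the minimum weighted-degree Steiner tree and spanning tree problems both admit a $3$-approximation.
\end{theorem}
\begin{proof}
Run \alg{MatroidSteiner} with the matroids defined above. By Lemma~\ref{lem:nested} and Theorem~\ref{thm:main}, it returns a Steiner tree $T$ with violation at most one at every vertex.

Let $\omega=\min\{\tau,w_{\max}\}$, so that no remaining weight exceeds $\omega$. Fix a vertex $v$ of $T$. For $\theta\in[0,\omega)$, the set $P_\theta=\{e\in\delta(v):w_v(e)>\theta\}$ is a prefix. Removing at most one edge from $T_v$ leaves an independent set, so
\[
|T\cap P_\theta|\le c_v(P_\theta)+1\le\frac{x(P_\theta)}{z_v}+2 .
\]
Integrating over $\theta$ and applying~\eqref{eq:load}, we find that the load of $v$ is
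\[
\int_0^{\omega}|T\cap P_\theta|\,d\theta
\;\le\;\frac1{z_v}\sum_{e\in\delta(v)}w_v(e)\,x_e+2\omega
\;\le\;\tau+2\omega .
\]
Since $\tau\le\OPT$, the theorem follows.
\end{proof}

\end{document}
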